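\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\PDD}{\mathrm{PDD}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\im}{\operatorname{im}}

\title{Pointwise Distance Distributions determine generic crystals\\ at the optimal cutoff radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pointwise Distance Distribution (PDD) of a periodic point set $S\subset\R^n$ lists the distances from each point to its nearest neighbors.
Widdowson and Kurlin reconstructed a generic set from its PDD when the lattice and the motif size are also given and the number of neighbors is at least the motif size.
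\smallskip

We prove that the PDD alone suffices, and that only distances up to $4R$ are needed, where $R$ is the covering radius of $S$ rather than of its lattice.
These distances distinguish a generic periodic set from all other subsets of $\R^n$, periodic or not.
The constant $4$ is optimal for every dimension $n\geq2$ and every motif size.
\smallskip

The recognition is Lipschitz stable: any set whose distance lists are close to those of $S$ is a small bi-Lipschitz deformation of $S$.
For a fixed dimension and number of neighbors, the set and its lattice can be recovered in a time near-linear in the motif size.
\end{abstract}

\noindent\textbf{Keywords.} periodic point set, isometry invariant, generic completeness, covering radius

\noindent\textbf{MSC codes.} 52C25, 74E15, 68U05, 51K05

\section{Introduction: motivations, problem statement, and contributions}
\label{sec:intro}

A crystal is usually stored as a lattice basis and a finite list of atomic positions.
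One crystal has infinitely many such descriptions, so databases are best compared by isometry invariants.
Widdowson and Kurlin \cite{WK22,WK} compared nearly two million crystals by the distances from each atom to its $100$ nearest neighbors, whatever the size of the unit cell.
This paper determines how far from each atom one must look before such data identify a generic crystal.

\begin{dfn}[periodic set, classes, packing and covering radii]
\label{dfn:periodic}
Let $\La\subset\R^n$ be the lattice with a basis $v_1,\dots,v_n$.
Let the points of a \emph{motif} $M=\{p_1,\dots,p_m\}$ be distinct modulo $\La$.
The \emph{periodic set} $S=M+\La$ is the union of the \emph{classes} $S_i=p_i+\La$.
The coordinates of all $v_j$ and $p_i$ are the \emph{parameters} of $S$.
The \emph{packing radius} $r(S)$ is half the minimum distance between points of $S$.
The \emph{covering radius} $R(S)$ is the smallest $R$ such that the closed balls $\bar B(p;R)$, $p\in S$, cover $\R^n$.
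\end{dfn}

A set is \emph{discrete} if the distances between its points have a positive lower bound.
We write $S\simeq Q$ if an isometry of $\R^n$ maps $S$ onto $Q$.

\begin{dfn}[rows, $D$-lists, and the PDD]
\label{dfn:PDD}
The \emph{$k$-row} of a point $q$ in a discrete set $Q$ is the non-decreasing list of distances from $q$ to its $k$ nearest neighbors in $Q$.
For a cutoff $D>0$, the \emph{$D$-list} of $q$ is the multiset of all distances from $q$ to other points of $Q$ that do not exceed $D$.
For a periodic set $S$, the \emph{Pointwise Distance Distribution} $\PDD(S;k)$ of \cite{WK} is the unordered collection of the $k$-rows of $p_1,\dots,p_m$ with weights $1/m$.
Equal rows are merged and their weights are added.
\end{dfn}

The generic completeness theorem \cite[Theorem~5.8]{WK} reconstructs a distance-generic set $S=M+\La$ from three inputs: $m$, $\La$, and $\PDD(S;k)$ whose last column exceeds $2R(\La)$.
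It therefore does not separate sets with different lattices.
It also needs $k\geq m$, because $\bar B(p;R(\La))$ meets every class.
Near-duplicates often have different cells, and $m$ can be much larger than $k$, which leads to the following problem.

\begin{pro}[local recognition of a generic periodic set]
\label{pro:local}
Establish the properties below for almost every periodic set $S\subset\R^n$.
\smallskip

\noindent(a) \textbf{Completeness}: $\PDD(S;k)$ determines $S$ up to isometry, with no extra input and no assumptions on a competing set.
\smallskip

\noindent(b) \textbf{Locality}: the distances involved are at most $cR(S)$, for the best possible constant $c$.
\smallskip

\noindent(c) \textbf{Stability}: a set whose rows are close to rows of $S$ is geometrically close to $S$.
\smallskip

\noindent(d) \textbf{Computability}: for a fixed $n$, the set $S$ can be recovered from $\PDD(S;k)$ in polynomial time.
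\end{pro}

\noindent\textbf{Contributions}.
We solve Problem~\ref{pro:local} on an explicit open set of parameters of full measure.
Theorem~\ref{thm:complete} proves that any nonempty set whose $4R(S)$-lists all occur in $S$ is isometric to $S$.
Hence $k\geq(1+4R(S)/r(S))^n$ neighbors suffice, however large the motif is.
Theorem~\ref{thm:optimal} shows that, for all $n\geq2$ and $m\geq1$, any constant smaller than $4$ fails on an open set of parameters.
It also shows that the pointwise information is essential: for $m\geq3$, the average of the lists is insufficient for any constant smaller than $6$.
Theorem~\ref{thm:stable} is a converse to the Lipschitz continuity of the PDD, and Theorem~\ref{thm:algorithm} gives the reconstruction.

\section{Review of rigorous approaches to recognizing sets by distances}
\label{sec:review}

\noindent\textbf{Finite sets}.
Boutin and Kemper \cite{BK} proved that a generic finite set is determined by its unlabeled distances.
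Gortler, Theran, and Thurston \cite{GTT} extended this to the edge lengths of generically globally rigid graphs.
Sverdlov and Dym \cite{SD} identified such graphs from the lists of edge lengths at their vertices.
Reconstruction by unlabeled trilateration was proposed in \cite{Dux} and justified by Gkioulekas, Gortler, Theran, and Zickler \cite{GGTZ}.
We borrow from \cite{BK,GTT,GGTZ} the principle that a determinantal relation between generic distances is an identity, and from \cite{Dux,GGTZ} the search for a starting set of $n+2$ points.
These results do not apply directly to periodic sets, whose squared distances satisfy many linear relations.
\smallskip

\noindent\textbf{Periodic sets}.
The closest result is \cite[Theorem~5.8]{WK}, stated above, whose first version appeared in \cite{WK22}.
Density functions distinguish periodic sets in $\R^3$ if both sets are generic \cite[Theorem~5.1]{EHKSW}.
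Isosets \cite{AK} and higher-order PDDs \cite{WK25} use more than the distances from single points.
The global rigidity theory of periodic frameworks \cite{DSTT} starts from a given periodic graph.
Some genericity is necessary for the PDD: there are non-isometric lattices in $\R^4$ with equal lists of lengths \cite{Sch}, and further examples with equal pointwise distances appear in \cite{PC}.
Non-isometric crystals with equal averaged lists are studied in \cite{WT}.
\smallskip

\noindent\textbf{The local theory of Delone sets} \cite{DDSG,DLS} recognizes periodicity from the isometry types of clusters.
For example, a Delone set with locally asymmetric $2R$-clusters and mutually equivalent $4R$-clusters is a regular system, see \cite[Theorem~3.5]{DGLS}.
We use the idea of extending an isometry across overlapping clusters, but our data contain no angles, so the clusters must first be recovered.
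Our counterexamples are stackings of layers, in the spirit of the Engel sets in \cite{Bab}.

\section{Locally generic periodic sets and their clusters}
\label{sec:clusters}

This section recovers the cluster around a point from lists of distances.
Throughout, $S=M+\La$ is periodic and $R=R(S)$.

\begin{dfn}[formal edges and clusters]
\label{dfn:edges}
Take the free abelian group on symbols $\mathbf v_1,\dots,\mathbf v_n$, $\mathbf p_1,\dots,\mathbf p_m$.
Let $W$ be the subgroup in which the coefficients of $\mathbf p_1,\dots,\mathbf p_m$ add up to $0$, and let $W_0\subset W$ be generated by $\mathbf v_1,\dots,\mathbf v_n$.
An \emph{edge from $i$ to $j$} is an element of $\mathbf p_j-\mathbf p_i+W_0$.
The elements of $W_0$, including $0$, are \emph{lattice edges}.
Let $E_i$ be the set of all edges from $i$.

Substituting the parameters of $S$ defines a homomorphism $\phi:W\to\R^n$, which maps $E_i$ bijectively onto $S-p_i$.
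The \emph{length} of an edge is $\|w\|=|\phi(w)|$.
Put $E_i(\rho)=\{w\in E_i:\|w\|\leq\rho\}$.
The \emph{cluster} of radius $\rho$ is $C_i(\rho)=\phi(E_i(\rho))=(S-p_i)\cap\bar B(0;\rho)$.
\end{dfn}

We regard any $w\in W$ as a linear function on $W^*=\mathrm{Hom}(W,\R)$, so that $w^2$ is a quadratic form on $W^*$.
The equality $u^2=w^2$ means that $u=\pm w$.

\begin{dfn}[$D$-generic and locally generic sets]
\label{dfn:generic}
Let $\psi:W\to\R^n$ be a variable homomorphism.
Consider all square matrices of order at most $n+1$ in which every entry has the form $|\psi(u)|^2+|\psi(v)|^2-|\psi(w)|^2$ for some edges $u,v,w$ of length at most $D$.
The set $S$ is \emph{$D$-generic} if each of their determinants either vanishes for all $\psi$ or is nonzero at $\psi=\phi$.
It is \emph{locally generic} if it is $4R(S)$-generic.
\end{dfn}

Definition~\ref{dfn:generic} imposes finitely many polynomial inequalities.
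They hold for every $D$ if the parameters are algebraically independent over $\mathbb Q$.
Matrices of order $1$ show that, for edges of a $D$-generic set,
\begin{equation}
\label{eq:lengths}
\|u\|=\|w\|\leq D\quad\Longrightarrow\quad u=\pm w.
\end{equation}

\begin{lem}[almost any set is locally generic]
\label{lem:open}
For any $n,m\geq1$, the parameters of locally generic sets form an open set whose complement has measure zero.
\end{lem}

The proofs of Lemmas~\ref{lem:open} and~\ref{lem:geometry} are in Appendix~\ref{sec:proofs}.

For a discrete set $X$, the \emph{Voronoi domain} $V(X;p)$ consists of all points that are at least as close to $p\in X$ as to any other point of $X$.
Suppose that $V(X;p)\subset\bar B(p;R)$ for all $p\in X$.
Then the domains are polytopes that tile $\R^n$ face to face.
The points of $X$ nearest to a vertex of this tiling form a \emph{Delaunay set}, which affinely spans $\R^n$ and has diameter at most $2R$.
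Two points are \emph{Voronoi neighbors} if their domains meet.
Voronoi neighbors lie in a common Delaunay set, and the graph of Voronoi neighbors is connected.

\begin{lem}[geometry of clusters]
\label{lem:geometry}
For any periodic set $S$ and any $i$, the following hold.
\smallskip

\noindent(a) $V(C_i(2R);0)=V(S;p_i)-p_i\subset\bar B(0;R)$.
\smallskip

\noindent(b) The ball $\bar B(p_i;2R)$ meets at least $\min\{m,3\}$ classes of $S$.
\smallskip

\noindent(c) If $m\geq2$, then $E_i(2R)$ contains $n+1$ linearly independent edges.
\end{lem}

\begin{lem}[partial symmetries]
\label{lem:linear}
Let $S$ be $D$-generic, and let $\sigma\subset S$ be an affinely spanning set of diameter at most $D$.
If an isometry $f$ satisfies $f(\sigma)\subset S$, then its linear part is $\pm I$.
\end{lem}
\begin{proof}
By \eqref{eq:lengths}, every nonzero difference of points of $\sigma$ is an eigenvector of the linear part, with eigenvalue $\pm1$.
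Take affinely independent $x_0,\dots,x_n\in\sigma$.
The vectors $x_a-x_0$ and $x_b-x_0$ have the same eigenvalue, since their difference is also an eigenvector.
\end{proof}

The next two lemmas describe finite sets that are assembled from the distances of $S$ in an arbitrary way.
The first is close in spirit to linear preserver theorems for symmetric matrices \cite{BL}.
Positivity gives it a short direct proof.

\begin{lem}[a dichotomy for sets with generic distances]
\label{lem:dichotomy}
Let $S$ be $D$-generic.
Let $x_0=0,x_1,\dots,x_K$ be distinct points of $\R^n$ with linear span $V$.
Suppose that $|x_a-x_b|=\|w_{ab}\|\leq D$ for edges $w_{ab}=w_{ba}$, where $w_{aa}=0$.
Then at least one of the following holds.
\smallskip

\noindent(i) There are $u_0=0,u_1,\dots,u_K\in W$ such that $w_{ab}=\pm(u_a-u_b)$ for all $a,b$.
\smallskip

\noindent(ii) There is a symmetric bilinear map $\beta$ from $V\times V$ to the space of quadratic forms on $W^*$ such that $\beta(x_a-x_b,x_a-x_b)=w_{ab}^2$ for all $a,b$.
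\end{lem}
\begin{proof}
For $\xi\in W^*$, define the symmetric $K\times K$ matrix $t(\xi)$ by
\[
t(\xi)_{ab}=\tfrac12\big(\xi(w_{0a})^2+\xi(w_{0b})^2-\xi(w_{ab})^2\big).
\]
For $\psi=(\xi_1,\dots,\xi_n):W\to\R^n$, put $T(\psi)=t(\xi_1)+\dots+t(\xi_n)$.
Then $T(\phi)$ is the Gram matrix of $x_1,\dots,x_K$ and has rank $d=\dim V\leq n$.
Its minors of order $d+1$ vanish, so $T(\psi)$ has rank at most $d$ for all $\psi$ by genericity.
The $d$ positive eigenvalues persist under small perturbations.
Hence $T(\psi)$ is positive semidefinite of rank $d$ for all $\psi$ in an open neighborhood $U=U_1\times\dots\times U_n$ of $\phi$.

Let $\psi\in U$.
Replacing $\xi_s$ by $\sqrt{1+\tau}\,\xi_s$ shows that $T(\psi)+\tau t(\xi_s)$ is positive semidefinite for small $\tau$ of both signs.
If $T(\psi)c=0$, it follows that $c^\top t(\xi_s)c=0$.
Semidefiniteness then gives $(T(\psi)+\tau t(\xi_s))c=0$, so $t(\xi_s)c=0$.
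Taking orthogonal complements, we get
\begin{equation}
\label{eq:ranges}
\dim\big(\im t(\xi_1)+\dots+\im t(\xi_n)\big)\leq d\quad\text{for all }(\xi_1,\dots,\xi_n)\in U.
\end{equation}

\emph{Case 1: every $t(\xi)$ has rank at most $1$.}
As polynomials in $\xi$, the entries satisfy $t_{ab}^2=t_{aa}t_{bb}=w_{0a}^2w_{0b}^2$, so $t_{ab}=\pm w_{0a}w_{0b}$.
Put $u_1=w_{01}\neq0$, and choose $u_a=\pm w_{0a}$ so that $t_{1a}=u_1u_a$.
The identity $t_{11}t_{ab}=t_{1a}t_{1b}$ gives $t_{ab}=u_au_b$.
Hence $w_{ab}^2=(u_a-u_b)^2$, which is (i).

\emph{Case 2: some $t(\xi)$ has rank at least $2$.}
Let $Y$ be the sum of the subspaces $\im t(\xi)$ over all $\xi\in W^*$.
A nonzero polynomial cannot vanish on an open set, so we can choose $\xi_1\in U_1$ with $\operatorname{rank}t(\xi_1)\geq2$.
For the same reason, if $Y_s=\im t(\xi_1)+\dots+\im t(\xi_s)$ differs from $Y$ and $s<n$, we can choose $\xi_{s+1}\in U_{s+1}$ with $\im t(\xi_{s+1})\not\subset Y_s$.
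If $Y_s=Y$, choose $\xi_{s+1}\in U_{s+1}$ arbitrarily.
Then $\dim Y_n\geq\min\{\dim Y,n+1\}$, and \eqref{eq:ranges} forces $\dim Y\leq d$.
Since $Y\supset\im T(\phi)$, these two spaces are equal.
So every $t(\xi)$ annihilates $\ker T(\phi)$, which is the space of linear relations between $x_1,\dots,x_K$.
Therefore $\beta(x_a,x_b)=t_{ab}$ extends to a bilinear map on $V\times V$, which is (ii).
\end{proof}

\begin{lem}[independent edges give independent vectors]
\label{lem:independent}
In case (ii) of Lemma~\ref{lem:dichotomy}, if the edges $w_{0b}$, $b\in J$, are linearly independent, then so are the vectors $x_b$, $b\in J$.
\end{lem}
\begin{proof}
Otherwise there are a set $Z\subset J\cup\{0\}$ with $|Z|\geq2$ and nonzero numbers $c_b$, $b\in Z$, such that $\sum c_bx_b=0$ and $\sum c_b=0$.
By bilinearity, the quadratic form
\[
\kappa=\sum_{b\in Z}c_b\,\beta(x_b,x_b)=\sum_{b\in Z}c_b\,\beta(x_a-x_b,x_a-x_b)=\sum_{b\in Z\setminus\{a\}}c_bw_{ab}^2
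\]
is the same for every $a$.
Taking $a=0$ shows that $\kappa$ has rank $|Z\setminus\{0\}|$.
Taking $a\in Z$ shows that its rank is at most $|Z|-1$.
Hence $0\in Z$, the rank equals $|Z|-1$, and for each $a\in Z$ the edges $w_{ab}$, $b\in Z\setminus\{a\}$, are linearly independent.

View $\kappa$ as a symmetric linear map $W^*\to W\otimes\R$.
For $w=\kappa(\xi)$ in its image, put $\kappa^*(w)=\xi(w)$.
This number depends only on $\kappa$ and $w$.
For distinct $a,b\in Z$, choose $\xi$ with $\xi(w_{ab})=1/c_b$ and $\xi(w_{ab'})=0$ for all other $b'\in Z$.
Then $\kappa(\xi)=w_{ab}$, so $\kappa^*(w_{ab})=1/c_b$.
Since $w_{ab}=w_{ba}$, all the numbers $c_b$ are equal, which contradicts $\sum c_b=0$.
\end{proof}

\begin{lem}[recognition of a cluster]
\label{lem:cluster}
Let $\rho\geq2R$ and let $S$ be $2\rho$-generic.
Let $X\ni0$ be a finite subset of $\R^n$ whose nonzero norms form the $\rho$-list of $p_i$, and whose pairwise distances all occur in $S$.
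Then $X=AC_i(\rho)$ for an orthogonal map $A$.
\end{lem}
\begin{proof}
Write $X=\{x_0=0,x_1,\dots,x_K\}$ and label its distances by edges $w_{ab}$, so that $w_{01},\dots,w_{0K}$ are the nonzero elements of $E_i(\rho)$.
If $m\geq2$, case (ii) of Lemma~\ref{lem:dichotomy} is impossible: Lemmas~\ref{lem:geometry}(c) and~\ref{lem:independent} would give $n+1$ independent vectors in $\R^n$.
If $m=1$, case (ii) implies case (i) by Lemma~\ref{lem:lattice} in the appendix.
So (i) holds.
Then $|x_a-x_b|=|\phi(u_a)-\phi(u_b)|$ for all $a,b$, and hence $x_a=A\phi(u_a)$ for an orthogonal map $A$.

We have $u_a=\pm w_{0a}$.
If $w_{0a},w_{0b}$ are non-lattice edges, the coefficient of $\mathbf p_i$ in $w_{0a}+w_{0b}$ is $-2$, so this sum is not an edge.
Since $u_a-u_b$ is an edge, the sign in $u_a=\pm w_{0a}$ is the same for all non-lattice edges.
Negating $A$ and all $u_a$ if necessary, we can take this sign to be $+$.
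Lattice edges belong to $E_i$ with either sign.
Thus $u_0,\dots,u_K$ are distinct elements of $E_i(\rho)$, and they exhaust it because $|E_i(\rho)|=K+1$.
\end{proof}

\section{Generic completeness at the optimal cutoff}
\label{sec:complete}

This section solves parts (a,b) of Problem~\ref{pro:local}.

\begin{thm}[generic completeness of the PDD alone]
\label{thm:complete}
Let $S\subset\R^n$ be a locally generic periodic set with any $n,m\geq1$.
\smallskip

\noindent(a) Let $Q\subset\R^n$ be any nonempty set.
If the $4R(S)$-list of every point of $Q$ is the $4R(S)$-list of some point of $S$, then $Q\simeq S$.
\smallskip

\noindent(b) If all distances in the last column of $\PDD(S;k)$ exceed $4R(S)$, then every periodic set $Q\subset\R^n$ with $\PDD(Q;k)=\PDD(S;k)$ is isometric to $S$.
This condition on $k$ holds whenever $k\geq(1+4R(S)/r(S))^n$.
\end{thm}
\begin{proof}
(a) Write $C_i=C_i(2R)$.
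For each $q\in Q$, choose an index $\tau(q)$ such that $q$ has the $4R$-list of $p_{\tau(q)}$.
Any distance in $Q$ up to $4R$ occurs in $S$, so $Q$ is discrete.
The set $X_q=(Q-q)\cap\bar B(0;2R)$ has diameter at most $4R$.
By Lemma~\ref{lem:cluster}, $X_q=A_qC_{\tau(q)}$ for an orthogonal map $A_q$.
\smallskip

\emph{All clusters are parallel.}
By Lemma~\ref{lem:geometry}(a), $V(Q;q)\subset\bar B(q;R)$ for all $q\in Q$.
Voronoi neighbors $q,q'$ lie in a common Delaunay set $\sigma$ of $Q$.
The isometry $f_q(x)=p_{\tau(q)}+A_q^{-1}(x-q)$ maps $\sigma$ into $S$, and so does $f_{q'}$.
Lemma~\ref{lem:linear} applied to $f_{q'}f_q^{-1}$ gives $A_{q'}=\pm A_q$.
Replace $Q$ by $f_{q_0}(Q)$ for one point $q_0$.
Since the graph of Voronoi neighbors is connected, we now have
\begin{equation}
\label{eq:parallel}
X_q=\pm C_{\tau(q)}\quad\text{for all }q\in Q.
\end{equation}
Call a point $p\in S_i$ \emph{good} if $p\in Q$, $X_p=C_i$, and $p$ has the same $4R$-list in $Q$ as in $S$.
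The image of $q_0$ is good.
\smallskip

\emph{Neighbors of good points are good.}
Let $p\in S_i$ be good, and let $p'=p+\phi(w)\in S_j$, where $w\in E_i(2R)$.
Then $p'\in Q$.

Suppose that $j=i$.
Both vectors $\pm\phi(w)\in\La$ lie in every cluster $C_s$, so they lie in every $X_q$ by \eqref{eq:parallel}.
Hence $Q+\phi(w)=Q$, and $p'$ is good.

Suppose that $j\neq i$.
The set $X_{p'}=\pm C_{\tau(p')}$ contains $-\phi(w)$.
The edge $-w$ belongs only to $E_j$, and $w$ belongs only to $E_i$.
So \eqref{eq:lengths} leaves two possibilities:
\[
\tau(p')=j\ \text{ and }\ X_{p'}=C_j,\qquad\text{or}\qquad\tau(p')=i\ \text{ and }\ X_{p'}=-C_i.
\]
In the first case $p'$ is good.
If $m=2$, then $E_j=-E_i$, so $p'$ is also good in the second case.
If $m\geq3$, Lemma~\ref{lem:geometry}(b) gives an edge $u\in E_i(2R)$ to a class $s\notin\{i,j\}$.
The point $p+\phi(u)\in Q$ is at the distance $\|u-w\|\leq4R$ from $p'$.
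But $u-w$ is an edge from $j$ to $s$, so $\pm(u-w)\notin E_i$.
By \eqref{eq:lengths}, this distance is absent from the $4R$-list of $p_i$, which excludes the second case.
\smallskip

Voronoi neighbors in $S$ are at most $2R$ apart, so all points of $S$ are good and $S\subset Q$.
Any $q\in Q$ is within $R$ of some $p\in S_i$, so $q\in p+X_p=p+C_i\subset S$.
Hence $Q=S$.
\smallskip

(b) A $k$-row whose last entry exceeds $4R$ contains the whole $4R$-list, so (a) applies.
For $r=r(S)$, the open balls of radius $r$ around the points of $S\cap\bar B(p;4R)$ are disjoint and lie in $\bar B(p;4R+r)$.
Hence there are at most $(1+4R/r)^n$ such points, including $p$.
\end{proof}

The \emph{averaged $D$-list} of a periodic set records, for each distance up to $D$, its mean multiplicity in the $D$-lists of the motif points.
This is the pair distribution function with cutoff $D$.

\begin{thm}[optimality]
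\label{thm:optimal}
Let $n\geq2$.
Each statement below holds for all sets $S$ in some nonempty open set of parameters with motif size $m$.
\smallskip

\noindent(a) For any $m\geq1$ and $c<4$, there are $k$ and a periodic set $Q\not\simeq S$ such that $\PDD(Q;k)=\PDD(S;k)$, although all distances in the last column exceed $cR(S)$.
\smallskip

\noindent(b) For any $m\geq3$ and $c<6$, there is a periodic set $Q\not\simeq S$ with the same averaged $cR(S)$-list as $S$.
\end{thm}
\begin{proof}
For $0<\delta<1/4$, put $\Ga_0=\delta\Z^{n-1}\times\{0\}$ and $y=(\delta/8,0,\dots,0)\in\R^{n-1}$.
The lattice $S_0=\Ga_0+\Z(y,1)$ has $R(S_0)\leq\frac12\sqrt{1+(n-1)\delta^2}$.
Regard it as a periodic set with the lattice $\Ga_0+\Z m(y,1)$ and the motif $\{t(y,1):0\leq t<m\}$.

After a small rotation, any set $S$ with nearby parameters is a union of \emph{layers} indexed by $t\in\Z$.
The layers are translates of a lattice $\Ga\subset\R^{n-1}\times\{0\}$ close to $\Ga_0$.
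Layer $t$ is obtained from layer $t-1$ by a \emph{step} $z_t=(y_t,h_t)$ close to $(y,1)$, and $z_{t+m}=z_t$.
The layers are the connected components of the graph that joins points at distance less than $1/2$.
So any isometry between two such stackings maps layers to layers and preserves or reverses their order.
\smallskip

(a) Take $\delta$ so small that a positive multiple of $\delta$ lies strictly between $cR(S_0)$ and $2$.
Choose $k$ such that this multiple is the $k$-th neighbor distance in $S_0$.
By continuity, for $S$ near $S_0$, the last column of $\PDD(S;k)$ lies strictly between $cR(S)$ and $\min_t(h_t+h_{t+1})$.

Let $Q$ be the stacking of translates of $\Ga$ with the steps $((-1)^ty_t,h_t)$.
It repeats after $2m$ layers.
Since $\Ga=-\Ga$, the distances from a point of layer $t$ to the points of layers $t-1,t,t+1$ are the same in $Q$ as in $S$.
All other layers are too far away to affect the $k$-row.
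Hence $\PDD(Q;k)=\PDD(S;k)$.

Project layers $t-1$ and $t+1$ orthogonally to $\R^{n-1}$.
For $S$, the distance between the projections is $\operatorname{dist}(y_t+y_{t+1},\Ga)$, which is close to $\delta/4$.
For $Q$, it is $\operatorname{dist}(y_t-y_{t+1},\Ga)$, which is close to $0$.
So $Q\not\simeq S$.
\smallskip

(b) Take $\delta$ small and $S$ near $S_0$, so that $cR(S)<3\min_th_t$, and require $h_1,\dots,h_m$ to be distinct.
Let $Q$ be the stacking that repeats the $2m$ steps
\[
z_1,z_2,\dots,z_m,\;z_1,\;z_m,z_{m-1},\dots,z_2.
\]
Each step $z_t$, and each sum $z_t+z_{t+1}$ of consecutive steps of $S$, occurs twice per period of $Q$.
Only layers whose indices differ by at most $2$ contribute distances up to $cR(S)$.
These distances are the norms of the vectors in $\Ga$, $\Ga+z_t$, and $\Ga+z_t+z_{t+1}$, so the averaged lists agree.
The set $Q$ has the consecutive spacings $h_m,h_1,h_m$, while $S$ does not, because $m\geq3$.
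\end{proof}

We always have $4R(S)\leq4R(\La)$.
For a small motif, the cutoff $4R(S)$ can exceed the cutoff $2R(\La)$ in \cite{WK}.
Theorem~\ref{thm:optimal}(a) for $m=1$ shows that this increase is unavoidable if the lattice is not supplied.

\section{Lipschitz stability and reconstruction}
\label{sec:stability}

This section solves parts (c,d) of Problem~\ref{pro:local}.
The Earth Mover's Distance $\EMD_\infty$ between two PDDs is the minimum cost of transporting the weights of one to the other, where the cost per unit weight is the $L_\infty$ distance between rows.
By \cite[Theorem~4.2]{WK}, a small perturbation of a set gives a small $\EMD_\infty$.
Detecting near-duplicates calls for the opposite implication.

\begin{thm}[Lipschitz stability]
\label{thm:stable}
Let $S$ be locally generic, and let the last column of $\PDD(S;k)$ exceed $4R(S)$.
There are $\ep_0,\lambda>0$, depending only on $S$ and $k$, with the following property.
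Let $Q\subset\R^n$ be a discrete set of more than $k$ points, each of whose $k$-rows is within $\ep\leq\ep_0$ of some $k$-row of $S$ in $L_\infty$.
Then there is a bijection $g:S\to Q$ such that
\[
(1-\lambda\ep)|p-p'|\leq|g(p)-g(p')|\leq(1+\lambda\ep)|p-p'|\quad\text{for all }p,p'\in S.
\]
If $Q$ is periodic with $m'$ motif points, one can take $\ep=m'\,\EMD_\infty(\PDD(S;k),\PDD(Q;k))$, provided that this number is at most $\ep_0$.
\end{thm}
\begin{proof}
The last claim follows from the first, because every row of $\PDD(Q;k)$ has weight at least $1/m'$.

Fix $\rho\in(2R,4R)$ that is not a distance in $S$, and put $L=3\rho+R(\La)$.
Triangulate the convex hulls of the Delaunay sets of $S$ compatibly and without new vertices.
All edges have length at most $2R$, so there are finitely many simplices and vertex stars up to translation.
Fix $0<\eta<\min\{r(S),\rho-2R\}/2$ so small that any two distinct numbers among $0$, $\rho$, and the distances of $S$ up to $3L$ differ by more than $4\eta$.
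Step 3 imposes one more upper bound on $\eta$, depending only on the triangulation.
We take $\ep_0\leq\min\{\eta,4R-\rho\}$.
Then distinct points of $Q$ are at least $r(S)$ apart.
\smallskip

\emph{Step 1: local matchings.}
We claim that, if $\ep_0$ is small enough, every $q\in Q$ has an isometry $f_q$ with $f_q(q)\in S$ and an injection $h_q:Q\cap\bar B(q;L)\to S$ such that
\[
|h_q(x)-f_q(x)|\leq\eta\ \text{ for all }x,\qquad\text{and the image of $h_q$ contains }S\cap\bar B(f_q(q);L-\eta).
\]
Otherwise the claim fails at $q=0$ for a sequence of sets $Q_j$ with errors $\ep_j\to0$.
These sets are uniformly separated, so a subsequence converges on bounded regions to a discrete set $Q_\infty\ni0$.
The $k$-rows are uniformly bounded and pass to the limit, so every $k$-row of $Q_\infty$ is a $k$-row of $S$.
By Theorem~\ref{thm:complete}(a), an isometry $f$ maps $Q_\infty$ onto $S$.
For large $j$, this isometry and the nearest-point map to $S$ satisfy the claim for $Q_j$, a contradiction.

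It follows that every $x\in\R^n$ is within $R+\eta<\rho/2$ of $Q$.
If not, move $x$ towards its nearest point $q\in Q$ until $R+\eta<|x-q|\leq2R$.
A point of $S$ within $R$ of $f_q(x)$ has the form $h_q(x')$, and $|x-x'|\leq R+\eta$, a contradiction.
\smallskip

\emph{Step 2: a global bijection.}
For $X=S$ or $Q$, let $\mathcal K(X)$ be the complex whose simplices are the subsets of $X$ of diameter at most $\rho$.
It contains the nerve of the cover of $\R^n$ by the balls $\bar B(x;\rho/2)$, $x\in X$, and has the same edges.
The nerve is contractible by the nerve theorem, so $\mathcal K(X)$ is connected and simply connected.

Let $q,q'\in Q$ satisfy $|q-q'|\leq\rho$, and put $P=Q\cap\bar B(q;L-\rho)$.
The map $h_{q'}h_q^{-1}$ changes distances in $h_q(P)$ by at most $4\eta$, so it preserves them by the choice of $\eta$.
The set $h_q(P)$ contains a Delaunay set of $S$ and a point of every class.
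Hence this map extends to a unique isometry $\gamma_{qq'}$, whose linear part is $\pm I$ by Lemma~\ref{lem:linear}.
So $\gamma_{qq'}$ maps cosets of $\La$ to cosets of $\La$ and permutes the classes: it is a symmetry of $S$.

For a triangle $q,q',q''$ of $\mathcal K(Q)$, we have $\gamma_{qq''}=\gamma_{q'q''}\gamma_{qq'}$, since both sides agree on a Delaunay set containing $f_q(q)$.
As $\mathcal K(Q)$ is simply connected, we can compose each pair $f_q,h_q$ with a symmetry of $S$ so that every $\gamma_{qq'}$ becomes the identity.
Define $h(q)=h_q(q)$.
Then $h=h_q$ on $Q\cap\bar B(q;\rho)$.
No distance in $S$ is within $2\eta$ of $\rho$, so $h$ maps the closed star of $q$ in $\mathcal K(Q)$ isomorphically onto the closed star of $h(q)$ in $\mathcal K(S)$.
Thus $h$ is a covering of a simply connected complex by a connected one, hence an isomorphism.
Put $g=h^{-1}$.
\smallskip

\emph{Step 3: the linear bound.}
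Let $p,p'\in S$ satisfy $0<|p-p'|\leq\rho$.
The number $|g(p)-g(p')|$ is at most $\rho$ and is within $2\eta$ of $|p-p'|$.
It occurs in the $k$-row of $g(p)$, whose last entry exceeds $4R-\ep_0\geq\rho$.
So it is within $\ep\leq\eta$ of some distance in $S$, and by the choice of $\eta$ that distance is $|p-p'|$.

Extend $g$ affinely over the simplices of the triangulation to a map $F:\R^n\to\R^n$.
There are finitely many shapes of simplices, and each edge length changes by at most $\ep$.
Hence all singular values of $dF$ lie in $[1-\lambda\ep,1+\lambda\ep]$ for a constant $\lambda$.
We may assume that $\lambda\ep_0<1$.

On the star of a vertex $p$, the map $F$ is within $\eta$ of the isometry $f_{g(p)}^{-1}$.
For small enough $\eta$, the derivative $dF$ on this star is therefore within $1/2$ of one orthogonal matrix.
Every ball of a fixed small radius lies in a star, so $F$ is $2$-bi-Lipschitz on all such balls.
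It follows that $F$ is a local homeomorphism with the path lifting property, and hence a homeomorphism of $\R^n$.
Both $F$ and $F^{-1}$ are piecewise affine, so the bounds on singular values give the required inequalities.
\end{proof}

The sets $Q=(1+\ep)S$ show that the linear rate is optimal.
They also show that relative distortion cannot be replaced by a bounded displacement of points, because their density differs from that of $S$.

The algorithm below uses exact arithmetic, square roots, and comparisons of real numbers at unit cost.

\begin{thm}[reconstruction]
\label{thm:algorithm}
Fix $n$.
Let $D$ be the smallest distance in the last column of $\PDD(S;k)$.
If $D>4R(S)$ and $S$ is $D$-generic, then a motif and a finite set of lattice generators of an isometric copy of $S$ can be computed from $\PDD(S;k)$ alone in time $O(mk\log(mk))+mk^{O(n^2)}$.
\end{thm}
\begin{proof}
For the analysis, choose $\rho\in[2R,D/2)$ such that $S$ has no distance in $(\rho,D/2)$, and write $C_i=C_i(\rho)$.
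\smallskip

\emph{Classes.}
By \eqref{eq:lengths}, a length less than $D$ occurs twice in every row if it comes from a lattice edge.
If it comes from an edge from $i$ to $j\neq i$, it occurs once in the rows of $p_i$ and $p_j$ and nowhere else.
By Lemma~\ref{lem:geometry}(b), the $m$ rows are distinct if $m\geq3$.
Otherwise there is one merged row, and $m=1$ exactly when all its entries less than $D$ are doubled.
So sorting the entries determines $m$ and the class to which each entry less than $D$ leads.
Let $\mathcal D_i$ be the set of entries less than $D$ in the rows of the classes that meet $p_i+C_i$.
It has at most $k^2$ elements and contains all nonzero distances within $C_i$.
\smallskip

\emph{Clusters.}
A \emph{seed} for row $i$ consists of $n+1$ distinct points that span $\R^n$, whose norms are entries less than $D/2$ in row $i$, and whose mutual distances lie in $\mathcal D_i$.
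Up to orthogonal maps there are $k^{O(n^2)}$ seeds, which we find from their Gram matrices.
For each seed, collect $0$ and all points $x$ whose norm is such an entry and whose distances to the seed points lie in $\mathcal D_i\cup\{0\}$.
Trilateration gives at most $k^{O(n)}$ candidates.
Accept the collected set if its nonzero norms form the $\rho$-list of $p_i$ and all its distances lie in $\mathcal D_i$.
By Lemma~\ref{lem:cluster}, any accepted set is an orthogonal image of $C_i$.

To see that some set is accepted, take distinct nonzero $e_1,\dots,e_{n+1}\in E_i(\rho)$ such that $\phi(e_1),\dots,\phi(e_n)$ are independent.
If $m\geq2$, choose $e_1,\dots,e_{n+1}$ to be independent, by Lemma~\ref{lem:geometry}(c).
The set collected from the seed $\{\phi(e_a)\}$ contains $C_i$.
Conversely, let $x\neq0$ be a collected point outside the seed, with $|x|=\|w\|$ for $w\in E_i(\rho)$.
Apply Lemma~\ref{lem:dichotomy} to $0$, the seed, and $x$.

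In case (i), after a common change of sign, the elements assigned to the seed are $e_1,\dots,e_{n+1}$.
The element assigned to $x$ is $u=\pm w$, and $x=\phi(u)$ since the seed spans $\R^n$.
If $w$ is a non-lattice edge, then $m\geq2$, so some $e_a$ is a non-lattice edge, and $u=w$ because $e_a-u$ is an edge.
In either event $x\in C_i$.
In case (ii), Lemma~\ref{lem:independent} gives $m=1$, so $\phi$ extends to a linear isomorphism $W\otimes\R\to\R^n$.
Then $\beta(z,z)=\phi^{-1}(z)^2$ for all $z$, because this holds for $z=\phi(e_a)$ and $z=\phi(e_a-e_b)$.
Hence $x=\pm\phi(w)\in C_i$.
\smallskip

\emph{Assembly.}
Put $p_1=0$ and use the accepted set of row $1$ as $C_1$.
Suppose that $p_i$ and $C_i$ have been placed.
Compute $V(C_i;0)$ and the Delaunay sets $\sigma\subset C_i$ at its vertices.
If a point $z\in\sigma$ leads to a new class $j$, put $p_j=p_i+z$.
By trying all $n$-tuples of points, find an orthogonal image of the accepted set of row $j$ that contains $\sigma-z$.
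This image is $\pm C_j$ by Lemma~\ref{lem:linear}.
It contains $-z$, whereas $z\notin C_j$ by \eqref{eq:lengths}, so it is $C_j$.

The graph of Voronoi neighbors is connected, so all classes are placed.
For the same reason, the vectors $p_i+z-p_j$, taken over all $i$ and all $z\in C_i$ with $j$ the class of $p_i+z$, generate $\La$.
After sorting, each class takes time $k^{O(n^2)}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

If the ratio $R(S)/r(S)$ is bounded, a generic crystal with $m$ motif points is determined by $O(m)$ nearest-neighbor distances.
This has the same order as its number of parameters.
The restriction to sets that are periodic in all $n$ directions is necessary for Theorem~\ref{thm:complete}.
A set with fewer independent periods has the same $k$-rows as its union with a distant parallel copy.

Three limitations remain.
First, our genericity condition differs from the distance-genericity of \cite{WK}, and we claim no inclusion between them.
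Crystals constrained by rotational or mirror symmetries are not covered.
Second, the threshold $\ep_0$ in Theorem~\ref{thm:stable} comes from a compactness argument and is not explicit.
Third, the examples in Theorem~\ref{thm:optimal} have short lattice vectors.
We do not know whether a smaller cutoff suffices for $n\geq2$ when all nonzero lattice vectors are much longer than $R(S)$.

\appendix
\section{Detailed proofs of auxiliary lemmas}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
The parameters of sets that are not locally generic lie in a countable union of zero sets of nonzero polynomials, which has measure zero.
A set with parameters close to those of $S$ is obtained by a small displacement of the motif followed by a linear map close to $I$.
Hence the covering radius is continuous in the parameters.
The lengths of the edges longer than $4R(S)$ have a minimum greater than $4R(S)$.
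So these edges stay longer than $4R(S')$ for all nearby sets $S'$.
Thus the determinants to be checked for $S'$ are among the finitely many checked for $S$, and those that are nonzero at $S$ stay nonzero nearby.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
(a) Put $V=V(S;p_i)-p_i\subset\bar B(0;R)$ and $V'=V(C_i(2R);0)\supset V$.
For some $\theta>0$, all points of $S-p_i$ outside the cluster have norms greater than $2R+2\theta$.
They impose no constraints inside $\bar B(0;R+\theta)$, so $V'\cap\bar B(0;R+\theta)=V$.
Since $V'$ is convex and contains $0$, it equals $V$.
\smallskip

(b) Let $m\geq2$, and suppose that $S\cap\bar B(p_i;2R)\subset S'=S_i\cup S_j$ for some $j\neq i$.
It suffices to show that this ball meets all $m$ classes.
By (a), $V(S';p_i)\subset\bar B(p_i;R)$.
The translations by $\La$ and the map $x\mapsto p_i+p_j-x$ generate a group that acts transitively on $S'$.
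Hence $R(S')\leq R$.

Let $A$ be the image of $\bar B(0;R)$ in the torus $\R^n/\La$.
Two translates of $A$ cover the torus, so $A$ has at least half of its volume.
If the closed sets $A$ and $A+x$ were disjoint, the complement of their union would be open and of measure zero, hence empty.
This would disconnect the torus.
So every $x$ lies in $A-A$, which means that $R(\La)\leq2R$.
Therefore $\bar B(p_i;2R)$ meets every class.
\smallskip

(c) By (a), the domain $V(C_i(2R);0)$ is bounded.
So no nonzero linear function on $\R^n$ is non-negative on $C_i(2R)$, and in particular this cluster spans $\R^n$.
Suppose that the real span of $E_i(2R)$ has dimension at most $n$.
Then $\phi$ identifies this span with $\R^n$.
Minus the coefficient of $\mathbf p_i$ is a linear function that equals $0$ on lattice edges and $1$ on the other edges from $i$.
It is non-negative on the cluster, and it is nonzero by (b), a contradiction.
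\end{proof}

\begin{lem}[clusters of lattices]
\label{lem:lattice}
Under the assumptions of Lemma~\ref{lem:cluster} with $m=1$, case (ii) of Lemma~\ref{lem:dichotomy} for the set $X$ implies case (i).
\end{lem}
\begin{proof}
Here $W=W_0$ has rank $n$.
Choose affinely independent points $0,\phi(e_1),\dots,\phi(e_n)$ in a Delaunay set of $\La$, and let $\Delta$ be the simplex with the vertices $0,e_1,\dots,e_n\in W$.
The edges $e_a$ and $e_a-e_b$ have lengths at most $2R\leq\rho$, and their squares span all quadratic forms on $W^*$.
So the linear map on the symmetric square of $V$ induced by $\beta$ is onto a space of dimension $n(n+1)/2$.
Hence $V=\R^n$ and this map is injective.
In particular,
\begin{equation}
\label{eq:injective}
\beta(z,z)=\beta(z',z')\quad\Longrightarrow\quad z=\pm z'.
\end{equation}
For each nonzero edge $u$ of length at most $\rho$, exactly two points of $X$ have the norm $\|u\|$.
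By \eqref{eq:injective}, they are opposite.
Denote them by $\pm x(u)$, so that $\beta(x(u),x(u))=u^2$.

Let $u,v$ be two sides of a triangular face of $\Delta$, directed from the same vertex.
The triangle is inscribed in a ball with no lattice points in its interior, so it contains no lattice points except its vertices.
By Pick's theorem, $u,v$ form a basis of the lattice of all elements of $W$ in their plane.
Let $w,w'$ label the distances from $x(u)$ to $x(v)$ and $-x(v)$.
The parallelogram law for $\beta$ gives $w^2+w'^2=2u^2+2v^2$.
So $w$ and $w'$ vanish wherever both $u$ and $v$ vanish.
Hence $w=\mu u+\nu v$ and $w'=\mu'u+\nu'v$ for integers satisfying
\[
\mu^2+\mu'^2=\nu^2+\nu'^2=2,\qquad\mu\nu+\mu'\nu'=0.
\]
All four integers are $\pm1$, so one of $w,w'$ equals $\pm(u-v)$.
By \eqref{eq:injective}, for suitable signs,
\begin{equation}
\label{eq:triangle}
x(u-v)=\pm x(u)\pm x(v).
\end{equation}

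By Lemma~\ref{lem:independent}, the vectors $y_a=\pm x(e_a)$ form a basis of $\R^n$.
By \eqref{eq:triangle}, we can choose their signs so that $x(e_a-e_1)=\pm(y_a-y_1)$ for all $a\geq2$.
For $2\leq a<b$, applying \eqref{eq:triangle} to the face $e_1,e_a,e_b$ gives $x(e_a-e_b)=\pm(y_a-y_1)\pm(y_b-y_1)$.
Applying it to the face $0,e_a,e_b$ shows that this vector has no $y_1$ component.
Hence $x(e_a-e_b)=\pm(y_a-y_b)$.

Let $\ell:\R^n\to W\otimes\R$ be the linear map with $\ell(y_a)=e_a$.
The identity $\beta(z,z)=\ell(z)^2$ holds for $z=y_a$ and $z=y_a-y_b$, and therefore for all $z$.
So $w_{ab}=\pm(\ell(x_a)-\ell(x_b))$ for all points $x_a,x_b\in X$, and (i) holds with $u_a=\ell(x_a)=\pm w_{0a}\in W$.
\end{proof}

\end{document}
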